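\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\ee}{{\rm e}}
\newcommand{\dd}{{\rm d}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\MM}{{\mathbb M}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\LL}{{\cal L}}
\newcommand{\br}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Absence of magnetic order\\ in the Kalmeyer--Laughlin state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Kalmeyer--Laughlin wave function is the basic model of a chiral spin liquid. The claim that it has no magnetic long-range order has rested on the plasma analogy and on simulations. We prove this claim. The spin correlations decay at least as a power of the distance, uniformly in the volume, for arbitrary two-dimensional arrays of sites in the plane and for lattices on the torus. The same holds for every local order parameter that transforms nontrivially under spin rotations. It follows that the half-filled lattice Coulomb gas at $\beta=4$ has no charge order. We also show that lattice Laughlin states have no off-diagonal long-range order at any filling.
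\end{abstract}

\tableofcontents

\section{Introduction and results}

Let $\Lambda\subset\CC$ be a set of $2N$ sites with mutual distances at least one. Each site $x$ carries a spin $\frac12$ with components $S^1_x,S^2_x,S^3_x$. We label the standard basis vectors by the set $X\subset\Lambda$ of up spins. The {\em Kalmeyer--Laughlin state} is supported on the sets with $|X|=N$, where it is given by
\begin{equation}\label{eq:KL}
\Psi(X)=\prod_{\{x,y\}\subset X}(x-y)^2\ \prod_{x\in X}\ \prod_{y\in\Lambda\setminus\{x\}}\frac1{x-y}.
\end{equation}
We write $\br{O}_\Psi=\br{\Psi,O\Psi}/\|\Psi\|^2$ for the expectation of an operator $O$.

Kalmeyer and Laughlin \cite{KL1,KL2} introduced the state by restricting the bosonic Laughlin function to a lattice. It became the prototype of a {\em chiral spin liquid} \cite{WWZ}. The finite volume form \eqref{eq:KL} is due to Nielsen, Cirac and Sierra \cite{NCS}. They showed that it is a singlet, i.e., invariant under simultaneous ${\rm SU}(2)$ rotations of all the spins, and that it is a ground state of an explicit Hamiltonian. They also showed that, on growing square lattices, the last product tends to the Gaussian factor of \cite{KL1} up to normalization and gauge.

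The name ``spin liquid'' asserts that $\br{{\bf S}_x\cdot{\bf S}_y}_\Psi$ tends to zero at large distances. The reason given for this is that $|\Psi|^2$ is the Gibbs weight of a two-dimensional Coulomb gas at $\beta=4$, which is believed to be fluid. Monte Carlo simulations support the assertion \cite{NCS,GCSN}, but to our knowledge it has not been proved on any two-dimensional lattice.

\begin{remark}
The singlet property does not decide the question, since the rotational average of a N\'eel state is also a singlet. Nor does the form of the wave function. For the analogous half-filled states with the exponent $2$ replaced by $m\ge5$, the simulations in \cite{GCSN} find N\'eel order on the square lattice.
\end{remark}

We denote by $D_r(z)$ the open disk with center $z$ and radius $r$. We call $\Lambda$ {\em $d$-dense} in a set if every point of that set is within distance $d$ of $\Lambda$.

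\begin{thm}\label{thm1}
For every $d>0$ there exist $\alpha>0$ and $C>0$, independent of $\Lambda$, with the following property. If $R\ge2$, $x\in\Lambda$ and $\Lambda$ is $d$-dense in $D_R(x)$, then
\begin{equation*}
\big|\br{{\bf S}_x\cdot{\bf S}_y}_\Psi\big|\le C R^{-\alpha}\qquad\text{for all } y\in\Lambda\setminus D_R(x).
\end{equation*}
\end{thm}

No periodicity is assumed, and the shape of the sample is arbitrary. The square, triangular, honeycomb and kagome lattices are all covered.

Rotation symmetry can also be broken by an order parameter made of several spins, such as the vector chirality ${\bf S}_x\times{\bf S}_y$ or a spin-nematic tensor. We call an operator $O$ {\em magnetic} if its average $\int gOg^{-1}\dd g$ over the global spin rotations vanishes.

\begin{thm}\label{thm2}
For every $d>0$ there exists $\alpha>0$, and for every $p\ge1$ a constant $C_p=C_p(d)$, with the following property. Let $R\ge2$ and let $\Lambda$ be $d$-dense in $D_R(z_0)$. Let $O$ be a magnetic operator acting on at most $p$ sites in $D_{R^{1/4}}(z_0)$, and let $O'$ be any operator acting on at most $p$ sites outside $D_R(z_0)$. Then
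\begin{equation}\label{eq:thm2}
\big|\br{OO'}_\Psi\big|\le C_p\,\|O\|\,\|O'\|\,R^{-\alpha}.
\end{equation}
\end{thm}

The other standard finite volume form of the state has periodic boundary conditions \cite{Lau,SKTG}. We write it in the notation of \cite{Hal}. Let $\LL\subset\CC$ be a lattice with minimal distance at least one and cell area $\Omega$. Put $\epsilon(\lambda)=1$ for $\lambda\in2\LL$ and $\epsilon(\lambda)=-1$ for the other $\lambda\in\LL$. If $\sigma$ is the Weierstrass function of $\LL$, there is a constant $\gamma$ such that $s(z)=\sigma(z)\exp(\gamma z^2-\pi|z|^2/2\Omega)$ satisfies
\begin{equation}\label{eq:s}
s(z+\lambda)=\epsilon(\lambda)\,\ee^{i\pi\,{\rm Im}(\overline\lambda z)/\Omega}\,s(z),\qquad\lambda\in\LL.
\end{equation}
For an even integer $\ell$ let $\Lambda=\LL/\ell\LL$ and $N=\ell^2/2$. The Kalmeyer--Laughlin states on the torus $\CC/\ell\LL$ form a two-dimensional space, whose elements are the multiples of
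\begin{equation}\label{eq:torus}
\Psi_w(X)=s\Big(\frac{Z_X}\ell-w\Big)\,s\Big(\frac{Z_X}\ell+w\Big)\prod_{\{x,y\}\subset X}s\Big(\frac{x-y}\ell\Big)^2\prod_{x\in X}\epsilon(x),\qquad Z_X=\sum_{x\in X}x,
\end{equation}
with $w\in\CC$.

\begin{thm}\label{thm3}
Theorems \ref{thm1} and \ref{thm2} hold for $\Psi_w$, with distances measured on the torus. The exponent $\alpha$ depends only on $\LL$, and the constants depend only on $\LL$ and $p$.
\end{thm}

\begin{cor}\label{cor}
Let $\Psi$ be either \eqref{eq:torus}, or \eqref{eq:KL} with $\Lambda$ the set of points of $\LL$ in a square of side $\ell$. Let $O$ be a magnetic operator on a fixed finite subset of $\LL$, and let $O_x$ be its translates within $\Lambda$. There exist $C,\alpha>0$ such that, for all $\ell$ and all coefficients $|f(x)|\le1$,
\begin{equation*}
\Big\|\frac1{\ell^2}\sum_x f(x)\,O_x\Psi\Big\|^2\le C\ell^{-\alpha}\|\Psi\|^2.
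\end{equation*}
\end{cor}

In particular there is no N\'eel or spiral order at any wave vector.

The planar results follow from an estimate for all the lattice Laughlin states of \cite{TNCS,GCSN}. Let $m\ge1$ be an integer and $0<\nu<1$. Let $\Lambda\subset\CC$ be a finite set with mutual distances at least one such that $N=\nu|\Lambda|$ is an integer. Define
\begin{equation}\label{eq:Laughlin}
\Psi(x_1,\dots,x_N)=\prod_{j<k}(x_j-x_k)^m\prod_{j=1}^N\chi(x_j),\qquad |\chi(x)|=\prod_{y\in\Lambda\setminus\{x\}}|x-y|^{-m\nu},
\end{equation}
where the phases of $\chi$ are arbitrary. The state \eqref{eq:KL} has $m=2$ and $\nu=\frac12$. For $A,B\subset\Lambda$ with $|A|=|B|=p$, the {\em reduced density matrix} is
\begin{equation}\label{eq:Gamma}
\Gamma(A,B)=\frac1{\|\Psi\|^2}\sum_{\substack{X\subset\Lambda\setminus(A\cup B)\\ |X|=N-p}}\overline{\Psi(X,A)}\,\Psi(X,B).
\end{equation}
Here each set is listed in a fixed order, and $\|\Psi\|^2$ is the sum of $|\Psi|^2$ over the $N$-element subsets.

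\begin{thm}\label{thm4}
Given $m,\nu,d$, there exist $\alpha>0$ and constants $C_p$ with the following property. Let $R\ge2$ and let $\Lambda$ be $d$-dense in $D_R(z_0)$. Suppose that $A\cup B$ does not meet $D_R(z_0)\setminus D_{R^{1/4}}(z_0)$, and that $A$ and $B$ have different numbers of points in $D_{R^{1/4}}(z_0)$. Then
\begin{equation}\label{eq:thm4}
|\Gamma(A,B)|\le C_pR^{-\alpha}.
\end{equation}
\end{thm}

In the continuum, the one-particle density matrix of a uniform state in the lowest Landau level is an explicit Gaussian. Girvin and MacDonald \cite{GM} attributed this decay to the phase of the Laughlin function. No such formula is available for \eqref{eq:KL}. There are also rigorous results on Laughlin states on thin cylinders \cite{JLS} and recent lower bounds on Laughlin spectral gaps \cite{OAI,SK}. These concern particles in the continuum, and we do not use them.

Our proof does not need the Coulomb gas to be fluid. Rotation invariance turns a density correlation into an off-diagonal one, which is the average of a phase $\exp(i\sum_{x\in X}\theta(x))$ where $\theta$ has a vortex. In a typical cell of bounded size, some particle can hop at a bounded cost in energy. After conditioning on an auxiliary Gaussian field, the hops in different cells are exactly independent. A hop at distance $r$ from the vortex reduces the average by a factor $1-c/r^2$, and these factors multiply to a power of $R$. The last step is the logarithmic divergence familiar from \cite{MS}.

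Section \ref{sec:def} sets up the Coulomb gas and recalls the singlet property. Section \ref{sec:potential} estimates the cost of a hop, and Section \ref{sec:phase} bounds the average of a phase. Theorems \ref{thm4}, \ref{thm2} and \ref{thm1} are proved in Section \ref{sec:plane}. Theorem \ref{thm3} and Corollary \ref{cor} are proved in Section \ref{sec:torus}. Section \ref{sec:disc} gives two consequences and states what remains open.

\section{Definitions and basic facts}\label{sec:def}

We treat both geometries together. Let $\MM$ be $\CC$ or $\CC/\ell\LL$. For a point $z\in\MM$ we write $|z|$ for its distance to $0$, and $\br z=2+|z|$. The Coulomb kernel is
\begin{equation*}
G(z)=\log|z|\quad\text{on the plane},\qquad G(z)=\log|\ell\, s(z/\ell)|\quad\text{on the torus}.
\end{equation*}
It is even and satisfies
\begin{equation}\label{eq:G}
\Delta G=2\pi\Big(\delta_0-\frac1{{\rm Area}(\MM)}\Big),\quad \big|G(z)-\log|z|\big|\le C,\quad |\nabla G(z)|\le\frac C{|z|},\quad|\nabla^2G(z)|\le\frac C{|z|^2}.
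\end{equation}
On the torus the constants are independent of $\ell$ by scaling.

Fix $\beta>0$, $0<\nu<1$ and $d>0$. From now on, positive constants $c,C$ depend only on these parameters and on $\LL$, and constants $C_p$ may also depend on $p$.

Let $\Lambda\subset\MM$ be finite with mutual distances at least one. A configuration is a set $X\subset\Lambda$ of $N=\nu|\Lambda|$ {\em occupied} sites. The other sites are {\em empty}. The charges $q_x={\bf 1}_X(x)-\nu$ add up to zero, and the Coulomb gas is the probability measure
\begin{equation}\label{eq:gas}
\PP(X)=\frac1{\cal Z}\exp\Big(\beta\sum_{\{x,y\}\subset\Lambda}q_xq_y\,G(x-y)\Big).
\end{equation}
Expanding $q_xq_y$ shows that the state \eqref{eq:Laughlin} has $|\Psi|^2/\|\Psi\|^2=\PP$ with $\beta=2m$.

For an occupied site $x$ and an empty site $y$ put
\begin{equation*}
H_{xy}(X)=V_y-V_x-G(x-y),\qquad\text{where}\quad V_x=\sum_{u\in\Lambda\setminus\{x\}}q_u\,G(x-u).
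\end{equation*}
Suppose that $X'$ is obtained from $X$ by moving particles from distinct occupied sites $x_j$ to distinct empty sites $y_j$. Expanding the quadratic form in \eqref{eq:gas} gives
\begin{equation}\label{eq:move}
\frac1\beta\log\frac{\PP(X')}{\PP(X)}=\sum_jH_{x_jy_j}(X)+\sum_{j<k}I_{jk},
\end{equation}
with the dipole interaction
\begin{equation}\label{eq:I}
I_{jk}=G(x_j-x_k)+G(y_j-y_k)-G(x_j-y_k)-G(y_j-x_k).
\end{equation}

The next lemma is known \cite{Lau,NCS}. We include the short proof.

\begin{lemma}\label{lem:singlet}
The states \eqref{eq:KL} and \eqref{eq:torus} are singlets.
\end{lemma}

\begin{proof}
Both have total $S^3$ equal to zero. It is therefore enough to show that the total lowering operator annihilates them, i.e., that $\sum_{y\notin X}\Psi(X\cup\{y\})=0$ whenever $|X|=N-1$.

For \eqref{eq:KL} this sum is a multiple of the sum of the residues of $\prod_{x\in X}(z-x)^2/\prod_{y\in\Lambda}(z-y)$. It vanishes because this function is ${\cal O}(z^{-2})$ at infinity.

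For \eqref{eq:torus}, let $\varphi(z)$ be the right-hand side for the set $X\cup\{z\}$, $z\in\CC$, without the factor $\epsilon(z)$. For $N$ points one has $|\sum x_j|^2+\sum_{j<k}|x_j-x_k|^2=N\sum|x_j|^2$. Hence $\varphi(z)$ is $\ee^{-\pi|z|^2/2\Omega}$ times an entire function. By \eqref{eq:s},
\begin{equation*}
\varphi(z+\lambda)=\ee^{i\pi\,{\rm Im}(\overline\lambda z)/\Omega}\varphi(z),\qquad\lambda\in\ell\LL.
\end{equation*}
Since $\ell$ is even, the multiplier is $1$ for $z\in\LL$, so \eqref{eq:torus} does not depend on the representatives of the sites. Moreover $\varphi/s$ is an elliptic function with periods $\ell\LL$. Its residue at $y\in\Lambda$ is $\epsilon(y)\varphi(y)$, which is $\Psi_w(X\cup\{y\})$ for $y\notin X$ and zero for $y\in X$. These residues add up to zero.
\end{proof}

\section{Potential near a typical point}\label{sec:potential}

Since the sites are separated, there is an absolute constant $C_0\ge1$ such that, for all $z\in\MM$ and $\rho>0$,
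\begin{equation}\label{eq:sum}
\sum_{x\in\Lambda}\br{x-z}^{-3}\le C_0,\qquad\sum_{x\in\Lambda\setminus D_\rho(z)}\br{x-z}^{-3}\le\frac{C_0}\rho.
\end{equation}
Define $T>0$ by $C_0^2\ee^{-\beta T}=\frac14$. We call $z\in\MM$ {\em regular} for $X$ if
\begin{equation}\label{eq:regular}
H_{xy}(X)\le T+\frac3\beta\log\big(\br{x-z}\br{y-z}\big)\qquad\text{for all } x\in X,\ y\in\Lambda\setminus X.
\end{equation}
A pair $(x,y)$ that violates \eqref{eq:regular} is a {\em witness} for $z$.

\subsection{Probability of regular points}

\begin{lemma}\label{lem:prob}
Let $\{z_j\}$ be finitely many points with mutual distances at least one. Let $w_j>0$, $W=\sum w_j$ and $\omega=\max w_j/W$. Then
\begin{equation*}
\PP\Big(\sum_{j:\ z_j\text{ \rm is regular}}w_j<\frac W2\Big)\le C\omega^{1/12}.
\end{equation*}
\end{lemma}

\begin{proof}
The move from $x$ to $y$ is injective on configurations. So \eqref{eq:move} gives
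\begin{equation}\label{eq:witness}
\PP\big((x,y)\text{ is a witness for }z\big)\le\ee^{-\beta T}\br{x-z}^{-3}\br{y-z}^{-3}.
\end{equation}

Take $n$ points $\zeta_1,\dots,\zeta_n$ with mutual distances at least $r\ge1$, and put $\rho=r/4n$. By \eqref{eq:sum} and \eqref{eq:witness}, the probability that some $\zeta_j$ has a witness not contained in $D_\rho(\zeta_j)$ is at most $Cn^2/r$.

Now fix sites $x_j,y_j\in D_\rho(\zeta_j)$ for each $j$, and consider the event that every $(x_j,y_j)$ is a witness for $\zeta_j$. On this event the $2n$ sites are distinct, and we can make all $n$ moves at once. The bound on $\nabla^2G$ gives $|I_{jk}|\le C\rho^2/r^2\le C/n^2$. By \eqref{eq:move} the event has probability at most
\begin{equation*}
C\prod_{j=1}^n\ee^{-\beta T}\br{x_j-\zeta_j}^{-3}\br{y_j-\zeta_j}^{-3}.
\end{equation*}
Summing over the sites, we obtain
\begin{equation}\label{eq:joint}
\PP(\text{none of }\zeta_1,\dots,\zeta_n\text{ is regular})\le C\big(4^{-n}+n^2/r\big).
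\end{equation}

Let $Y$ be the sum of $w_j/W$ over the points $z_j$ that are not regular. Then $\EE Y^n$ is the probability that none of $n$ points is regular, when they are drawn independently from $\{z_j\}$ with probabilities $w_j/W$. Some two of them are closer than $r$ with probability at most $Cn^2r^2\omega$. With $r=\omega^{-1/3}$, the bound \eqref{eq:joint} gives
\begin{equation*}
\PP\big(Y>\tfrac12\big)\le2^n\,\EE Y^n\le C\big(2^{-n}+n^22^n\omega^{1/3}\big).
\end{equation*}
Take $n=1+\lfloor\frac1{12}\log_2(1/\omega)\rfloor$. Then $2^{-n}\le\omega^{1/12}$ and $n^22^n\le C\omega^{-1/6}$.
\end{proof}

\subsection{Cost of a hop near a regular point}

Regularity says that no move increases the weight by much. The next lemma shows that no short move decreases it by much either. The proof uses the maximum principle, in the spirit of the incompressibility estimates in \cite{LRY}.

\begin{lemma}\label{lem:cell}
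There is a constant $L\ge\max(4,10d)$ with the following property. Let $z$ be regular for $X$ and let $\Lambda$ be $d$-dense in $D_L(z)$. On the torus assume $\ell\ge10L$. Then $D_L(z)$ contains both occupied and empty sites, and $|H_{xy}(X)|\le C$ for every occupied $x$ and empty $y$ in $D_L(z)$.
\end{lemma}

\begin{proof}
Until $L$ is chosen, all constants are independent of $L\ge4$. Define the continuous functions
\begin{equation*}
\widetilde G(\zeta)=G(\zeta)+\log^+\frac1{4|\zeta|},\qquad U(\zeta)=\sum_{y\in\Lambda}q_y\,\widetilde G(\zeta-y).
\end{equation*}
Then $|\widetilde G(\zeta)-\log\br\zeta|\le C$, and $|U(y)-V_y|\le C$ at every site. By neutrality, $\Delta U=2\pi\sum q_y\mu_y$, where $\mu_y$ is the uniform probability measure on the circle of radius $\frac14$ around $y$. On the plane $U$ vanishes at infinity.

Put $b=1+3/\beta$ and
\begin{equation*}
u_+=\max_{y\in\Lambda\setminus X}\big(U(y)-b\log\br{y-z}\big),\qquad u_-=\min_{x\in X}\big(U(x)+b\log\br{x-z}\big).
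\end{equation*}
Since $G(x-y)\le C+\log(\br{x-z}\br{y-z})$, regularity implies
\begin{equation}\label{eq:upm}
u_+\le u_-+C.
\end{equation}
Fix an integer $K$ with $K\min(\nu,1-\nu)\ge b$.

{\em Step 1. If $D_L(z)$ contains $K$ occupied sites $x_1,\dots,x_K$, then}
\begin{equation}\label{eq:upper}
U\le u_++C\log L\quad\text{on }D_L(z).
\end{equation}
Let $\Phi(\zeta)=(1-\nu)\sum_{j=1}^K\widetilde G(\zeta-x_j)$. The function $U-\Phi$ is subharmonic away from the circles around the empty sites. On the plane it tends to $-\infty$ at infinity. Hence it attains its maximum over $\MM$ at a point $\zeta_*$ on the circle around some empty site $y$.

On $D_{3/4}(y)$ the function $h(\zeta)=U(\zeta)+\nu\log\max(|\zeta-y|,\frac14)$ is harmonic, and it differs from $U-\Phi+\Phi(y)$ by at most $C$. Thus $h(\zeta_*)+C-h\ge0$ on this disk. Harnack's inequality gives $h(y)\ge h(\zeta_*)-C$. Therefore
\begin{equation*}
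U-\Phi\le U(y)-\Phi(y)+C\quad\text{on }\MM.
\end{equation*}
By the choice of $K$ we have $\Phi(y)\ge b\log\br{y-z}-C\log L$. Also $\Phi\le C\log L$ on $D_L(z)$. This proves \eqref{eq:upper}.

Exchanging occupied and empty sites replaces $U$ by $-U$ and $\nu$ by $1-\nu$. So, if $D_L(z)$ contains $K$ empty sites, then
\begin{equation}\label{eq:lower}
U\ge u_--C\log L\quad\text{on }D_L(z).
\end{equation}

{\em Step 2. For large $L$, the disk $D_L(z)$ contains $K$ sites of each kind.}
Suppose that it contains fewer than $K$ empty sites. By $d$-density, $D_{L/2}(z)$ then contains at least $K$ occupied sites if $L$ is large. Let $x$ be one of them. By \eqref{eq:upper}, \eqref{eq:upm} and the definition of $u_-$,
\begin{equation}\label{eq:contra}
U\le U(x)+C\log L\quad\text{on }D_L(z).
\end{equation}
By Jensen's formula, the mean of $U-U(x)$ over the circle $|\zeta-x|=L/4$ equals
\begin{equation*}
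\sum_yq_yt_y,\qquad t_y=\int\log^+\frac{L}{4|\zeta-x|}\,\dd\mu_y(\zeta).
\end{equation*}
Here $0\le t_y\le\log L$, and $t_y=0$ for $y\notin D_L(z)$. Moreover $t_y\ge\log2$ for $y\in D_{L/16}(x)$, and for large $L$ this disk contains at least $cL^2$ occupied sites. The mean is therefore at least $cL^2-K\log L$. For large $L$ this contradicts \eqref{eq:contra}. The case of fewer than $K$ occupied sites is symmetric.

Fix such an $L\ge\max(4,10d)$. By \eqref{eq:upm}, \eqref{eq:upper} and \eqref{eq:lower}, the oscillation of $U$ on $D_L(z)$ is at most $C\log L$. The bound on $H_{xy}$ follows.
\end{proof}

The constant $L$ is now fixed, and later constants may depend on it. We call the disks $D_L(z)$ {\em cells}. The torus is assumed to have $\ell\ge10L$.

\section{Average of a phase}\label{sec:phase}

Throughout this section $\{z_j\}$ is a finite set of points with mutual distances at least $3L$, and $\Lambda$ is $d$-dense in each cell $D_L(z_j)$.

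The dipole interaction decays like the inverse square of the distance, so it is not absolutely summable. It is nevertheless bounded as an operator.

\begin{lemma}\label{lem:dipole}
Choose two sites $x_j\ne y_j$ in each cell. The symmetric matrix $I$ with off-diagonal entries \eqref{eq:I} and zero diagonal has operator norm at most $C$.
\end{lemma}

\begin{proof}
Let $\rho_x$ be the uniform probability density on $D_{1/4}(x)$. For a real vector $t$ put $\rho=\sum t_j(\rho_{x_j}-\rho_{y_j})$ and $u=G*\rho$. Since $\rho$ has integral zero,
\begin{equation*}
{\cal E}(t):=-\int u\rho=\frac1{2\pi}\int|\nabla u|^2.
\end{equation*}
Sliding the small disk along the segment from $y_j$ to $x_j$ gives
\begin{equation*}
\Big|\int u\,(\rho_{x_j}-\rho_{y_j})\Big|\le C\|\nabla u\|_{L^2(D_{L+1}(z_j))}.
\end{equation*}
The disks $D_{L+1}(z_j)$ are disjoint. So ${\cal E}(t)\le C|t|\,{\cal E}(t)^{1/2}$ by the Cauchy--Schwarz inequality, and hence $0\le{\cal E}(t)\le C|t|^2$.

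For distinct sites $x,x'$, the mean of $G(\zeta-\zeta')$ against $\rho_x(\zeta)\rho_{x'}(\zeta')$ is $G(x-x')$ plus a constant independent of the sites, because $\Delta G$ is constant away from $0$. The off-diagonal entries of the form ${\cal E}$ are therefore $-I_{jk}$. Its diagonal entries lie in $[0,C]$. This proves the lemma.
\end{proof}

Let $A,B\subset\Lambda$ with $|A|=|B|=p\ge0$, and let $\theta$ be a real function on $\Lambda\setminus(A\cup B)$. For subsets $X$ of $\Lambda\setminus(A\cup B)$ with $N-p$ elements define
\begin{equation*}
Q(X)=\sqrt{\PP(X\cup A)\,\PP(X\cup B)},\qquad \Gamma_\theta(A,B)=\sum_XQ(X)\exp\Big(i\sum_{x\in X}\theta(x)\Big).
\end{equation*}
By the Cauchy--Schwarz inequality, every family ${\cal X}$ of such sets satisfies
\begin{equation}\label{eq:CS}
Q({\cal X})\le\Big(\sum_{X\in{\cal X}}\PP(X\cup A)\Big)^{1/2}\le1.
\end{equation}

\begin{prop}\label{prop:phase}
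Let $A\cup B$ be at distance at least $L+p$ from every $z_j$. Suppose that the $j$th cell contains two sites $x,y$ with $|\ee^{i\theta(x)}-\ee^{i\theta(y)}|^2\ge w_j>0$. Put $W=\sum w_j$ and $\omega=\max w_j/W$. Then
\begin{equation*}
|\Gamma_\theta(A,B)|\le\ee^{-cW}+C\omega^{1/24},
\end{equation*}
with constants independent of $p$.
\end{prop}

The decoupling in the proof is the Hubbard--Stratonovich transformation with a shifted covariance. It was used in \cite{BB} to write a spin system as a mixture of product measures.

\begin{proof}
{\em Step 1. Reduction to Ising variables.}
In each cell choose an ordered pair $(x_j,y_j)$ of distinct sites uniformly at random, independently of the other cells and of $X$. Each pair has probability at least a constant $\delta>0$.

Put $J=\beta I/4$. By Lemma \ref{lem:dipole} there is a constant $\lambda$ such that the spectrum of $M=J+\lambda\,{\rm Id}$ lies in $[1,2\lambda]$. Given the pairs, let $\xi=(\xi_j)$ be a centered Gaussian vector with covariance $M$, independent of $X$. Let $\widehat Q$ be the resulting joint measure of $X$, the pairs and $\xi$. Its $X$-marginal is $Q$, so its mass is at most one.

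Let $\tau_j={\bf 1}_X(x_j)-{\bf 1}_X(y_j)$, and call $j$ {\em active} if $\tau_j\ne0$. We condition on the pairs, on the set of active indices, and on the occupation of all sites outside the active pairs. The remaining configurations correspond bijectively to the choices of signs $\tau_j=\pm1$ at the active indices.

In the rest of this step and in the next, vectors and matrices are restricted to the active indices. The charges at $x_j$ and $y_j$ are $\frac12-\nu\pm\frac12\tau_j$. By \eqref{eq:gas}, the conditional law of $\tau$ is proportional to
\begin{equation}\label{eq:ising}
\exp\big(f\cdot\tau+\tfrac12\,\tau\cdot J\tau\big),
\end{equation}
where the real vector $f$ depends only on the conditioning.

{\em Step 2. Decoupling.}
Since $\tau_j^2=1$, we may replace $J$ by $M$ in \eqref{eq:ising}. Put $h=M\tau+\xi$. The joint conditional density of $(\tau,h)$ is proportional to
\begin{align*}
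&\exp\Big(f\cdot\tau+\tfrac12\,\tau\cdot M\tau-\tfrac12(h-M\tau)\cdot M^{-1}(h-M\tau)\Big)\\
&\qquad=\exp\Big((f+h)\cdot\tau-\tfrac12\,h\cdot M^{-1}h\Big).
\end{align*}
So, if we also condition on $h$, the $\tau_j$ are independent. They take the values $\pm1$ with probabilities $\ee^{\pm g_j}/(2\cosh g_j)$, where
\begin{equation}\label{eq:g}
g_j=f_j+h_j=(f+J\tau)_j+\lambda\tau_j+\xi_j.
\end{equation}
For $|u|=|v|=1$ and $0\le t\le1$ one has $|tu+(1-t)v|^2=1-t(1-t)|u-v|^2$. Taking the conditional expectation of the phase first, we get
\begin{equation}\label{eq:Y}
|\Gamma_\theta(A,B)|\le\int\ee^{-Y}\dd\widehat Q,\qquad Y=\sum_{j\text{ active}}\frac{|\ee^{i\theta(x_j)}-\ee^{i\theta(y_j)}|^2}{8\cosh^2g_j}.
\end{equation}

{\em Step 3. Regular cells.}
Call $j$ regular if $z_j$ is regular for $X\cup A$. Let $j$ be regular and active. Let $x$ be the occupied and $y$ the empty site of its pair. Flipping $\tau_j$ changes $\log Q$ by
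\begin{equation*}
-2\tau_j(f+J\tau)_j=\frac\beta2\big(H_{xy}(X\cup A)+H_{xy}(X\cup B)\big).
\end{equation*}
The first term on the right is bounded by Lemma \ref{lem:cell}. The second differs from it by $2p$ terms $\pm(G(y-u)-G(x-u))$ with $u\in A\cup B$. Each of these is at most $C/p$ in modulus, since $u$ is at distance at least $p$ from the cell. By \eqref{eq:g},
\begin{equation}\label{eq:gbound}
|g_j|\le C+|\xi_j|\qquad\text{if $j$ is regular and active.}
\end{equation}

Call $j$ {\em useful} if it is regular and active and $|\ee^{i\theta(x_j)}-\ee^{i\theta(y_j)}|^2\ge w_j/4$. Every regular cell contains a pair that would make it useful. Indeed, the two sites in the hypothesis will do if exactly one of them is occupied. Otherwise Lemma \ref{lem:cell} provides a site of the other kind. By the triangle inequality it forms such a pair with one of the two.

{\em Step 4. Lower bound for $Y$.}
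We remove three events.
\begin{enumerate}
\item[(i)] The regular indices have total weight $\sum w_j$ less than $W/2$. By \eqref{eq:CS} and Lemma \ref{lem:prob}, this has measure at most $C\omega^{1/24}$.

\item[(ii)] Event (i) does not occur, but the useful indices have total weight less than $\delta W/4$. Given $X$, the regular indices are useful independently, each with probability at least $\delta$. The total useful weight thus has mean at least $\delta W/2$ and variance at most $\omega W^2$. By Chebyshev's inequality this event has measure at most $C\omega$.

\item[(iii)] $\sum w_j\xi_j^2>3\lambda W$. Given the pairs, this sum has mean at most $2\lambda W$. Its variance is $2\sum_{j,k}w_jw_kM_{jk}^2\le8\lambda^2\omega W^2$. So this event has measure at most $8\omega$.
\end{enumerate}
Outside these events, the indices with $\xi_j^2>24\lambda/\delta$ have total weight at most $\delta W/8$. The remaining useful indices have total weight at least $\delta W/8$, and on them $|g_j|\le C$ by \eqref{eq:gbound}. Hence $Y\ge cW$, and the proposition follows from \eqref{eq:Y}.
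\end{proof}

\section{Correlations in the plane}\label{sec:plane}

\subsection{Phases with a vortex}

The following lemma applies to both geometries. We identify gradients with complex numbers, so that $\nabla\arg z=iz/|z|^2$. On the torus we assume $R\le C\ell$. For large $R$ the disk $D_{3R^{2/3}}(z_0)$ is then a Euclidean disk, and we use a coordinate $z$ centered at $z_0$.

\begin{lemma}\label{lem:vortex}
There is a constant $\alpha>0$ with the following property. Let $\Lambda$ be $d$-dense in $D_R(z_0)$. Let $|A|=|B|=p$, and suppose that $A\cup B$ does not meet $D_R(z_0)\setminus D_{R^{1/4}}(z_0)$. Suppose that $\ee^{i\theta}$ extends smoothly to the annulus $\frac12R^{1/3}\le|z|\le2R^{2/3}$, where
\begin{equation}\label{eq:vortex}
\Big|\nabla\theta(z)-k\frac{iz}{|z|^2}\Big|\le\frac{C_pR^{-1/12}}{|z|}
\end{equation}
for an integer $k$ with $1\le|k|\le C_p$. If $R$ is large enough in terms of $p$ and $C_p$, then $|\Gamma_\theta(A,B)|\le CR^{-\alpha}$.
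\end{lemma}

\begin{proof}
Let $\{z_j\}$ be the points of $3L(\ZZ+i\ZZ)$ with $R^{1/3}\le|z_j|\le R^{2/3}$. For large $R$ the cells lie in the annulus, and $A\cup B$ is at distance at least $L+p$ from their centers.

Put $e_j=iz_j/|z_j|$ and choose sites $x,y$ within distance $d$ of $z_j\pm\frac L2e_j$. They lie in the cell, and $|x-y-Le_j|\le L/5$. By \eqref{eq:vortex}, $\nabla\theta=(ke_j+o(1))/|z_j|$ on the cell as $R\to\infty$, uniformly in $j$. For large $R$, integration along the segment from $y$ to $x$ gives
\begin{equation*}
\frac L{2|z_j|}\le|\theta(x)-\theta(y)|\le1
\end{equation*}
for a smooth branch of $\theta$ on the cell. Since $L\ge4$, we get $|\ee^{i\theta(x)}-\ee^{i\theta(y)}|\ge1/|z_j|$.

We apply Proposition \ref{prop:phase} with $w_j=|z_j|^{-2}$. For large $R$ we have $W\ge c\log R\ge1$ and $\omega\le R^{-2/3}$. Therefore $|\Gamma_\theta(A,B)|\le R^{-c}+CR^{-1/36}$.
\end{proof}

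\subsection{Proof of Theorem \ref{thm4}}

We may take $z_0=0$. Since $|\Gamma|\le1$, we may also assume that $R$ is large in terms of $p$.

In $\overline{\Psi(X,A)}\Psi(X,B)$, the factors that involve only $X$ combine into a positive number. The factors that involve only $A$ or only $B$ do not depend on $X$. Hence $|\Gamma(A,B)|=|\Gamma_\theta(A,B)|$ with $\beta=2m$ and
\begin{equation*}
\theta(z)=m\sum_{u\in B}\arg(z-u)-m\sum_{u\in A}\arg(z-u).
\end{equation*}
For $z$ in the annulus of Lemma \ref{lem:vortex} we have
\begin{equation}\label{eq:arg}
\begin{aligned}
|\nabla\arg(z-u)-\nabla\arg z|&\le 2R^{1/4}/|z|^2&&\text{if }|u|<R^{1/4},\\
|\nabla\arg(z-u)|&\le 2/R&&\text{if }|u|\ge R.
\end{aligned}
\end{equation}
So \eqref{eq:vortex} holds with $k=m\big(|B\cap D_{R^{1/4}}(0)|-|A\cap D_{R^{1/4}}(0)|\big)\ne0$. The theorem follows from Lemma \ref{lem:vortex}.\qed

\subsection{Proof of Theorems \ref{thm1} and \ref{thm2}}\label{sec:spin}

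Let $S^\pm_A=\prod_{x\in A}(S^1_x\pm iS^2_x)$. Then $\br{S_A^+S_B^-}_\Psi$ equals $\Gamma(A,B)$ if $|A|=|B|$, and it vanishes otherwise.

Let $E$ and $E'$ be the sets of sites on which $O$ and $O'$ act. The monomials $S_A^+S_B^-$ with $A,B\subset E$ form a basis of the operators on $E$. The coefficients of an operator in this basis are at most $C_p$ times its norm. The same holds for $E'$.

Put $S^a_E=\sum_{x\in E}S^a_x$ for $a=1,2,3$. We have
\begin{equation*}
[S^3_E,S_A^+S_B^-]=(|A|-|B|)\,S_A^+S_B^-,\qquad A,B\subset E.
\end{equation*}
So, for any operator $P$ on $E$, the commutator $[S^3_E,P]$ contains only monomials with $|A|\ne|B|$. Expanding $O'$ as well and applying \eqref{eq:thm4} to each nonzero term, we obtain
\begin{equation}\label{eq:comm}
\big|\br{[S^a_E,P]\,O'}_\Psi\big|\le C_p\|P\|\,\|O'\|\,R^{-\alpha}
\end{equation}
for $a=3$. Global rotations preserve supports and norms, and they fix $\Psi$ by Lemma \ref{lem:singlet}. Hence \eqref{eq:comm} also holds for $a=1,2$.

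The Casimir operator ${\cal C}P=\sum_a[S^a_E,[S^a_E,P]]$ acts as $j(j+1)$ on the operators of spin $j$. A magnetic operator has no component of spin zero, so ${\cal C}^{-1}O$ is defined. Thus
\begin{equation*}
O=\sum_{a=1}^3[S^a_E,P_a],\qquad P_a=[S^a_E,{\cal C}^{-1}O],\qquad\|P_a\|\le C_p\|O\|.
\end{equation*}
Now \eqref{eq:thm2} follows from \eqref{eq:comm}. Theorem \ref{thm1} is the case $z_0=x$, $O=S_x^a$, $O'=S_y^a$, summed over $a$.\qed

\section{Correlations on the torus}\label{sec:torus}

In this section $\beta=4$, $\nu=\frac12$, and $d$ is the covering radius of $\LL$. The sum $\sum_{y\in\Lambda\setminus\{x\}}G(x-y)$ does not depend on $x$. Hence
\begin{equation}\label{eq:torusweight}
\frac{|\Psi_w(X)|^2}{\|\Psi_w\|^2}=\frac{|F_w(Z_X/\ell)|^2\,\PP(X)}{\EE|F_w(Z_X/\ell)|^2},\qquad F_w(u)=s(u-w)\,s(u+w).
\end{equation}
By \eqref{eq:s}, adding a lattice vector to $w$ multiplies $F_w$ by a constant of modulus one. So we keep $w$ in a fixed compact set. The only new point is the center of mass factor $F_w$.

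\subsection{Center of mass}

\begin{lemma}\label{lem:cm}
For all large $\ell$ and all $w$ we have $\EE|F_w(Z_X/\ell)|^2\ge c$.
\end{lemma}

\begin{proof}
Fix $v\ne0$ such that $u\mapsto\ee^{iv\cdot u}$ is a character of $\CC/\LL$. Here the dot is the Euclidean scalar product. We apply Proposition \ref{prop:phase} with $p=0$, with $\theta(x)=v\cdot x/\ell$, and with at least $c\ell^2$ cells spread over the torus. For large $\ell$, sites within distance $d$ of $z_j\pm\frac L2v/|v|$ show that we may take $w_j=|v|^2/\ell^2$. Then $W\ge c|v|^2$ and $\omega\le C\ell^{-2}$. So
\begin{equation*}
\limsup_{\ell\to\infty}\big|\EE\,\ee^{iv\cdot Z_X/\ell}\big|\le\ee^{-c|v|^2}.
\end{equation*}
Every weak limit point of the laws of $Z_X/\ell$ on $\CC/\LL$ therefore has summable Fourier coefficients, and so it has a density.

If the lemma were false, the expectation would tend to zero along a sequence $(\ell,w)$ with $\ell\to\infty$. Pass to a subsequence along which $w\to w_*$ and the laws converge. The limit law would be carried by the zeros $\pm w_*$ of the continuous periodic function $|F_{w_*}|$. This is impossible.
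\end{proof}

\subsection{Proof of Theorem \ref{thm3}}

Section \ref{sec:spin} used only \eqref{eq:thm4} and the singlet property. It is therefore enough to prove \eqref{eq:thm4} for the density matrix \eqref{eq:Gamma} of $\Psi_w$.

The hypotheses force $A\cup B$ to have a point outside $D_R(z_0)$, so $R\le C\ell$. We may assume that $R$, and hence $\ell$, is large in terms of $p$. Represent $z_0$ by a complex number of modulus at most $C\ell$, and each site by a representative nearest to $z_0$. By \eqref{eq:torus}, \eqref{eq:torusweight} and Lemma \ref{lem:cm},
\begin{equation}\label{eq:torusGamma}
|\Gamma(A,B)|\le C\Big|\sum_XQ(X)\,\Theta(Z_X/\ell)\exp\Big(i\sum_{x\in X}\theta(x)\Big)\Big|,
\end{equation}
where
\begin{align*}
\theta(z)&=2\sum_{u\in B}\arg s\Big(\frac{z-u}\ell\Big)-2\sum_{u\in A}\arg s\Big(\frac{z-u}\ell\Big),\\
\Theta(u)&=\overline{F_w(u+Z_A/\ell)}\,F_w(u+Z_B/\ell).
\end{align*}

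Near each $\lambda\in\LL$, the function $s(z)$ is $z-\lambda$ times a smooth nonvanishing function, and it has no other zeros. So, for $z$ in the annulus of Lemma \ref{lem:vortex}, the gradient of $\arg s((z-u)/\ell)$ is $\nabla\arg(z-u)+{\cal O}(1/\ell)$ if $u\in D_{R^{1/4}}(z_0)$. It is ${\cal O}(1/R)$ if $u\notin D_R(z_0)$. By the first line of \eqref{eq:arg}, $\theta$ satisfies \eqref{eq:vortex} with $k\ne0$.

By \eqref{eq:s},
\begin{equation*}
\Theta(u+\lambda)=\exp\Big(\frac{2\pi i}{\ell\,\Omega}\,{\rm Im}\big(\overline\lambda(Z_B-Z_A)\big)\Big)\Theta(u),\qquad\lambda\in\LL.
\end{equation*}
Thus $\Theta$ is a plane wave times a smooth periodic function. The parameters $w$, $Z_A/\ell$ and $Z_B/\ell$ range over a compact set depending only on $p$. Expanding the periodic factor in a Fourier series, we obtain
\begin{equation*}
\Theta(u)=\sum_va_v\,\ee^{iv\cdot u},\qquad\sum_v(1+|v|)\,|a_v|\le C_p,
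\end{equation*}
where $v$ runs over a translate of the dual lattice. The sum in \eqref{eq:torusGamma} becomes $\sum_va_v\Gamma_{\theta_v}(A,B)$, with $\theta_v(z)=\theta(z)+v\cdot z/\ell$.

If $|v|\le\ell R^{-3/4}$, then $\theta_v$ still satisfies \eqref{eq:vortex}. By Lemma \ref{lem:vortex} these terms contribute at most $C_pR^{-\alpha}$. Since $|\Gamma_{\theta_v}|\le1$, the other terms contribute at most $C_pR^{3/4}/\ell\le C_pR^{-1/4}$.\qed

\subsection{Proof of Corollary \ref{cor}}

We may assume $\alpha<1$. The adjoint of a magnetic operator is magnetic. Let $r_x$ be the distance from $x$ to the boundary of the square, and put $r_x=\infty$ on the torus. We apply Theorem \ref{thm2} or \ref{thm3} with $z_0=x$ and $R=\min(|x-y|,r_x)-C$, and use the trivial bound when this is small. We get
\begin{equation*}
|\br{O_x^*O_y}_\Psi|\le C(1+|x-y|)^{-\alpha}+C(1+r_x)^{-\alpha},
\end{equation*}
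with constants depending on $O$. The sum over $x$ and $y$ is at most $C\ell^{4-\alpha}$.\qed

\section{Discussions}\label{sec:disc}

\subsection{Charge order in the lattice Coulomb gas}

Let $n_x={\bf 1}_X(x)$ in the planar gas \eqref{eq:gas} with $\beta=4$ and $\nu=\frac12$. By the singlet property, $\EE\,n_x=\frac12$ and ${\rm Cov}(n_x,n_y)=\frac13\br{{\bf S}_x\cdot{\bf S}_y}_\Psi$. In the setting of Theorem \ref{thm1} we obtain
\begin{equation*}
|{\rm Cov}(n_x,n_y)|\le CR^{-\alpha}.
\end{equation*}
So this classical gas has no checkerboard or other charge density wave on any lattice. Such a wave breaks only discrete symmetries of the gas. It can be excluded here because, at $\beta=4$, the density is one component of a vector.

\subsection{Bose--Einstein condensation}

Let $\Lambda$ be the part of a lattice in a square of side $\ell$, and take any $m$ and $\nu$. Summing Theorem \ref{thm4} as in the proof of Corollary \ref{cor} gives $\sum_{x,y}|\Gamma(\{x\},\{y\})|^2\le C\ell^{4-\alpha}$. Every eigenvalue of the one-particle density matrix is therefore ${\cal O}(N^{1-\alpha/4})$. The bosonic lattice Laughlin states have no condensate, whether or not the associated gas crystallizes.

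\subsection{What remains open}

The exponent $\alpha$ given by the proof is very small. The simulations in \cite{NCS,GCSN} indicate that the spin correlations of \eqref{eq:KL} decay exponentially, and we have not proved this. Proposition \ref{prop:phase} uses only dipoles of bounded length and holds at every $\beta$, so it does not detect screening.

Theorem \ref{thm2} says nothing about rotation invariant observables. Some restriction of this kind is expected, since the scalar chirality ${\bf S}_x\cdot({\bf S}_y\times{\bf S}_z)$ should have a nonzero expectation \cite{WWZ}. In particular we do not exclude a periodic modulation of $\br{{\bf S}_x\cdot{\bf S}_y}_\Psi$ on neighboring sites, i.e., valence bond order.

\end{document}
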